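\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\centerline{\bf CALABI-YAU BLACK HOLES AS EXACT SOLUTIONS}
\centerline{\bf IN ELEVEN DIMENSIONS}
\vspace{1truecm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The electric BPS black holes of $N=2$, $d=5$ supergravity with vector multiplets represent membranes wrapped on a Calabi-Yau threefold, with the massive Kaluza-Klein modes discarded. We prove that, on every compact Calabi-Yau threefold, each such black hole whose moduli stay inside the K\"ahler cone is the large-charge limit of exact solutions of $d=11$ supergravity. Rotation and several centres are allowed. Exact solutions also exist for charges of any size when the attractor values are close to the asymptotic moduli, and for small charges with arbitrary K\"ahler attractor values and asymptotic moduli. The mass and the entropy receive no Kaluza-Klein corrections. In an example the five-dimensional flow leaves the K\"ahler cone, while the exact solution of small charge is smooth outside the horizon and undergoes no change of topology.
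\end{abstract}

\section{Introduction}
Extreme black holes of $N=2$ supergravity in five dimensions are governed by very special geometry. Sabra \cite{sabra} found the static electric solutions for an arbitrary cubic prepotential,
\begin{equation}\label{five}
ds^2=-e^{-4U}dt^2+e^{2U}d\vec x^{\,2},\quad
\tfrac12C_{IJK}\tilde X^J\tilde X^K=H_I,\quad
e^{3U}=\tfrac16C_{IJK}\tilde X^I\tilde X^J\tilde X^K .
\end{equation}
The $H_I$ are harmonic on $\R^4$. The moduli $X^I=e^{-U}\tilde X^I$ run from free values at infinity to attractor values at the horizon. Rotation was then added \cite{cs}, generalising \cite{bmpv}, and flows through flop transitions were studied \cite{flop}. Later work gave black rings \cite{rings}, a uniqueness theorem \cite{gut} and, in the minimal theory, a classification with one axial symmetry \cite{kl}.

These results concern the five-dimensional theory. That theory is obtained from $d=11$ supergravity on a Calabi-Yau threefold $X$ by dropping the massive modes \cite{cad}, a truncation which is in general inconsistent \cite{dfps}. The pure supergravity sector is consistent (see \cite{lss}), so black holes with constant moduli have exact lifts. Running moduli act as sources for the massive modes.

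The local eleven-dimensional equations for static wrapped membranes were derived by Husain \cite{husain}, who left the resulting nonlinear system unsolved. They were studied through $G$-structures in \cite{moc}, and Kastor \cite{kastor} showed that their dimensional reduction gives (\ref{five}). To our knowledge, no solution of this system with running moduli has been shown to exist on a compact threefold of holonomy $SU(3)$.

Here we construct such solutions on every compact Calabi-Yau threefold, with all Kaluza-Klein modes included. We obtain (\ref{five}) and its rotating and multi-centre versions as limits of exact solutions, with a uniform error bound. We also obtain black holes much smaller than $X$, for which the five-dimensional approximation does not apply.

The operator along $X$ in the membrane equation is that of the Anomaly flow with zero slope \cite{ppz}. Its relation to Hermitian curvature flow \cite{fp} and its stability at Ricci-flat metrics \cite{bv} are known, and correspond to the identities (\ref{local}) and (\ref{lin}) below. We combine these identities with the classical methods of Galerkin approximation and barrier functions.

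Section two gives a pointwise version of very special geometry. Section three states the result, verifies supersymmetry, proves existence and studies the horizon. Section four contains the example, and the last section lists what remains open.

\section{$d=11$ Supergravity and Very Special Geometry}
We use the conventions of \cite{gp}, with mostly plus signature and $\Gamma_{01\ldots\sharp}=1$. The four-form equation and the Killing spinor equation are
\begin{equation}\label{kse}
d{*F}+\tfrac12F\wedge F=0,\qquad
\nabla_v\epsilon+\tfrac1{12}(v\wedge F)\,\epsilon-\tfrac16(i_vF)\,\epsilon=0 .
\end{equation}
Forms act by Clifford multiplication, and the two flux terms add up to $\frac1{24}(3Fv-vF)\epsilon$. If $F$ is closed, both equations hold, and the vector bilinear of $\epsilon$ is timelike, then the Einstein equations follow \cite[Section 2.3]{gp}.

Let $X$ be a compact K\"ahler threefold with a nowhere vanishing holomorphic three-form $\Omega$. Let $\mu$ be the multiple of $i\Omega\wedge\bar\Omega$ with $\int_X\mu=1$; this fixes the unit of length. A positive $(2,2)$-form $\Psi$ determines a positive $(1,1)$-form $\eta$, and further quantities $U,J,\Psi^\#$, by
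\begin{equation}\label{vsg}
\Psi=\tfrac12\eta^2,\qquad e^{3U}\mu=\tfrac16\eta^3,\qquad J=e^{-U}\eta,\qquad \Psi^\#=e^{3U}\eta .
\end{equation}
Thus $\Psi,\eta,J$ are pointwise analogues of $H_I,\tilde X^I,X^I$. In holomorphic coordinates in which $\mu$ is Euclidean, $\Psi$ is a Hermitian matrix $\Psi^{a\bar b}$ with determinant $e^{6U}$ and cofactor matrix $\Psi^\#$. Hence
\[
Q(\Psi)=2i\partial\bar\partial\Psi^\#
\]
extends to a quadratic operator on all real $(2,2)$-forms, with exact values. Its derivative $Q'_\Psi\psi$ is bilinear and symmetric in $\Psi,\psi$. The condition $d\Psi=0$ reads $\partial_a\Psi^{a\bar b}=0$, so for closed forms
\begin{align}
Q(\Psi)^{a\bar b}&=4\,\partial_c\partial_{\bar d}\big(\Psi^{a\bar b}\Psi^{c\bar d}-\Psi^{a\bar d}\Psi^{c\bar b}\big)\nonumber\\
&=4\big(\Psi^{c\bar d}\partial_c\partial_{\bar d}\Psi^{a\bar b}-\partial_c\Psi^{a\bar d}\,\partial_{\bar d}\Psi^{c\bar b}\big).\label{local}
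\end{align}
For positive $\Psi$ the last expression is elliptic, with scalar principal symbol.

Let $\cC\subset H^{2,2}(X,\R)$ be the image of the K\"ahler cone under $[\eta]\mapsto\frac12[\eta]^2$. By the hard Lefschetz theorem this map is injective and has invertible derivative, so $\cC$ is an open connected cone. For $H\in\cC$ put $P(H)=\frac12\eta^2$, where $\eta$ is the Ricci-flat K\"ahler form in the corresponding class \cite{yau}. The map $P$ is smooth and homogeneous of degree one. For these forms $U$ is constant on $X$, and $Q(P(H))=0$.

At $\Psi=P(H)$, the variation of the cofactor matrix in the direction $\psi$ is $e^{2U}\Lambda\psi$, where $\Lambda$ is contraction with $J$. For closed $\psi$ the K\"ahler identities give $2i\partial\bar\partial\Lambda\psi=-2\partial\partial^*\psi=-\Box_H\psi$, where $\Box_H$ is the Hodge Laplacian of $J$. Therefore
\begin{equation}\label{lin}
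Q'_{P(H)}\psi=-M_H\psi,\qquad M_H=e^{2U}\Box_H\qquad(d\psi=0).
\end{equation}
We write $m(H)$ for the smallest nonzero eigenvalue of $M_H$ on $(2,2)$-forms. It is continuous and homogeneous of degree one in $H$.

\section{Exact Black Hole Solutions}
Take distinct points $x_1,\dots,x_n\in\R^4$, and put $r_i=|x-x_i|$ and $D=\R^4\setminus\{x_i\}$. Let $\Psi(x)$, $x\in D$, be a family of positive $(2,2)$-forms on $X$, and let $g_J$ be the Hermitian metric of $J$. The fields are
\begin{align}
ds^2&=-e^{-4U}(dt+\omega)^2+e^{2U}d\vec x^{\,2}+g_J,\nonumber\\
F&=-d\big[e^{-2U}(dt+\omega)\wedge J\big],\qquad \omega=\sum_i\frac{b_i\sigma_i}{r_i^2}.\label{ansatz}
\end{align}
The constants $b_i$ are rotation parameters. Each $\sigma_i$ is a unit Hopf one-form on the sphere of directions at $x_i$, oriented so that $d\omega$ is self-dual. We require
\begin{equation}\label{master}
d_X\Psi=0,\qquad \Delta\Psi+Q(\Psi)=0,
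\end{equation}
where $\Delta$ is the Laplacian of $\R^4$. This is the system of \cite{husain} in the variables (\ref{vsg}). The boundary conditions are
\begin{equation}\label{bc}
\Psi\to P(h)\quad(|x|\to\infty),\qquad r_i^2\Psi\to P(q_i)\quad(r_i\to0),
\end{equation}
with $h,q_i\in\cC$ and $h$ normalised so that $U\to0$ at infinity. Since $Q(\Psi)$ is exact, the cohomology class of any solution is harmonic:
\[
[\Psi]=H(x)=h+\sum_i q_i/r_i^2 .
\]
The five-dimensional solution (\ref{five}) corresponds to the approximation $\Psi\approx P(H)$.

\medskip\noindent{\bf Theorem.} {\it The problem (\ref{master}), (\ref{bc}) has a smooth positive solution in each of the following cases. In the first two, $h,\hat q_i,\hat x_i$ are fixed, $q_i=\lambda\hat q_i$ and $x_i=\sqrt\lambda\,\hat x_i$.
\begin{itemize}
\item[(A)] $H(x)\in\cC$ for all $x\in D$, and $\lambda$ is sufficiently large. The relative difference between $\Psi$ and $P(H)$ is then $O(1/\lambda)$, uniformly on $D\times X$.
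\item[(B)] $\lambda$ is sufficiently small. Here $H(x)$ may leave $\cC$.
\item[(C)] All $q_i$ lie in a certain open cone around $h$, which depends only on $X$ and $h$. The number of centres, their positions and the sizes of the charges are arbitrary.
\end{itemize}
The solution is locally unique. The fields (\ref{ansatz}) solve all equations of $d=11$ supergravity and preserve four supercharges. If $b_i^2<(Z_i/3)^3$, the metric and $F$ extend continuously to a Killing horizon at each $x_i$, and
\begin{equation}\label{MS}
M_{ADM}=\frac{\pi Z_\infty}{4G_N},\qquad
{\bf S}_{BH}=\frac{\pi^2}{2G_N}\sum_i\sqrt{(Z_i/3)^3-b_i^2}.
\end{equation}
Here $Z_\infty=\sum_iq_i\cdot[J_\infty]$ and $Z_i=q_i\cdot[J_i]$, where $J_\infty$ and $J_i$ belong to $P(h)$ and $P(q_i)$. For one centre, the metric and $F$ extend through the horizon in class $C^k$ whenever
\begin{equation}\label{gap}
m(q)>4k(k+1).
\end{equation}
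For $k\ge2$ the extension can be chosen to solve the field equations.}

\medskip
Since $m(q)$ is proportional to $\lambda$, large black holes satisfy (\ref{gap}) for any given $k$. The rest of this section gives the proof.

\paragraph{Supersymmetry and field equations.}
The static case of this step is known \cite{husain,moc}. We give the computation with rotation included. Let $J_0$ be a constant self-dual K\"ahler form on $\R^4$, with complex coordinates $z^1,z^2$. Put
\[
f=e^{-2U},\quad e^0=f(dt+\omega),\quad \varphi=d\ln f,\quad \kappa=f\,d\omega,\quad \cJ=J+e^{2U}J_0 .
\]
Then $\cJ$ is a Hermitian form on $D\times X$. Denote the complex structure by $I$, let $\Lambda$ now be contraction with $\cJ$, and orient space-time by $e^0\wedge\cJ^5$. We have
\[
F=e^0\wedge B-\kappa\wedge J,\qquad B=d\cJ+\varphi\wedge\cJ .
\]
The form $f\cJ^4/24=\mu\wedge J_0+\frac12\Psi\wedge J_0^2$ is closed. Hence $\Lambda d\cJ=-\varphi$ and $\Lambda B=3\varphi$.

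The holomorphic form $\chi=\Omega\wedge dz^1\wedge dz^2$ has norm proportional to $f$. Let $\epsilon_0$ be the unit spinor which is annihilated by $(1,0)$-forms and whose five-form bilinear is a constant multiple of $\chi/f$. Then $\Gamma^0\epsilon_0=i\epsilon_0$, and $\alpha\,\epsilon_0=i(\Lambda\alpha)\epsilon_0$ for forms $\alpha$ of type $(1,1)$, $(2,1)$ or $(1,2)$. The Levi-Civita connection of $\cJ$ acts by
\begin{equation}\label{deps}
\hat\nabla_v\epsilon_0=-\tfrac i4(i_vd\cJ)^{0,2}\epsilon_0-\tfrac i4\varphi(Iv)\epsilon_0 .
\end{equation}
The first term follows by differentiating $\cJ\epsilon_0=5i\epsilon_0$, since $\hat\nabla_v\cJ$ is the $(2,0)+(0,2)$ part of $i_vd\cJ$. For the second, the Christoffel symbols obey $\hat\Gamma^a_{\bar ca}=\frac12(\Lambda d\cJ)_{\bar c}$, so the $(5,0)$ part of $\hat\nabla_{\bar c}(\chi/f)$ is $-\frac12\varphi_{\bar c}\,\chi/f$.

Set $\epsilon=f^{1/2}\epsilon_0$. From $de^0=\varphi\wedge e^0+\kappa$ we find, for $v$ orthogonal to $e_0$,
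\[
\nabla_{e_0}\epsilon=\big(\tfrac i2\varphi+\tfrac14\kappa\big)\epsilon,\qquad
\nabla_v\epsilon=\hat\nabla_v\epsilon-\tfrac i4(i_v\kappa)\epsilon .
\]
In the time component of (\ref{kse}) the flux terms are $-\frac16B\epsilon+\frac1{12}\Gamma^0\kappa J\epsilon=-(\frac i2\varphi+\frac14\kappa)\epsilon$, as required. In the space components the terms containing $B$ are
\[
\tfrac14v\varphi\,\epsilon+\tfrac i4(i_vB)\epsilon
=\big[\tfrac i4(i_vd\cJ)^{0,2}-\tfrac12\varphi(v)+\tfrac i4\varphi(Iv)\big]\epsilon ,
\]
which is $-\hat\nabla_v\epsilon$ by (\ref{deps}). The remaining flux term is $\frac1{24}(v\kappa J-3\kappa Jv)\epsilon$. For $v$ along $X$ it vanishes, because $J\epsilon=3i\epsilon$ and $Jv\epsilon=iv\epsilon$. For $v$ along $\R^4$, self-duality gives $\kappa v\epsilon=0$, and the term equals $\frac i8v\kappa\epsilon=\frac i4(i_v\kappa)\epsilon$.

Thus the real and imaginary parts of $\epsilon$ are Killing spinors. Their vector bilinears are $SU(5)$ invariant, hence timelike. Replacing $J_0$ by $-J_0$ gives two more Killing spinors.

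In the four-form equation, $\frac12F\wedge F=\frac12d(e^0\wedge\kappa\wedge J^2)$ cancels $-d{*}(\kappa\wedge J)$. Decomposing $B$ into primitive parts shows that $*(e^0\wedge B)$ is a constant multiple of $i(\bar\partial-\partial)\cJ^3$. It remains to have $\partial\bar\partial\cJ^3=0$ on $D\times X$. Since
\[
\tfrac16\cJ^3=\mu+\Psi\wedge J_0+\tfrac12\Psi^\#\wedge J_0^2 ,
\]
this follows from (\ref{master}). The Einstein equations now hold by the result quoted in section two.

\paragraph{Estimates on $X$.}
For $\gamma\in\cC$ and $s=0,8$ define
\[
\langle\psi,\xi\rangle_s=\big((1+\Box_\gamma)^s\psi,\xi\big)_{L^2},
\]
using the unit-volume Ricci-flat metric of $\gamma$, and write $|\cdot|_s$ for the norm. These products depend smoothly on $\gamma$. For $\gamma$ in a compact set $\cS\subset\cC$, the norms are uniformly equivalent to fixed Sobolev norms $\|\cdot\|_s$.

We claim that for small $\delta$, all $\gamma\in\cS$, and all smooth exact $\psi,\xi$ with $|\psi|_8\le\delta$,
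\begin{equation}\label{diss}
\langle\psi,Q(\Phi+\psi)-Q(\Phi)\rangle_8\le-a|\psi|_8^2,\qquad
\langle\xi,Q'_{\Phi+\psi}\xi\rangle_0\le-a|\xi|_0^2
\end{equation}
in each of two situations:
\begin{itemize}
\item[(i)] $\Phi$ is closed, $\|\Phi-P(\gamma)\|_9\le\delta$, and $a=(1-C\delta)m(\gamma)$;
\item[(ii)] $\Phi$ is in the convex hull of $P(\cS)$, and $a=-A$ for a constant $A>0$.
\end{itemize}
The constants depend only on $\cS$. Indeed, one integration by parts and the Sobolev product inequalities in dimension six give
\begin{gather*}
|\langle\psi,Q'_\Theta\psi\rangle_8|\le C\|\Theta\|_9\|\psi\|_9^2,\qquad
|\langle\psi,Q(\psi)\rangle_8|\le C\|\psi\|_8\|\psi\|_9^2,\\
|\langle\xi,Q'_\Theta\xi\rangle_0|\le C\|\Theta\|_8\|\xi\|_1^2 .
\end{gather*}
On exact forms, $\langle\psi,M_\gamma\psi\rangle_s$ is at least $m(\gamma)|\psi|_s^2$ and at least $c\|\psi\|_{s+1}^2$. Together with (\ref{lin}) this proves (i). For (ii), equation (\ref{local}) and G\aa rding's inequality give $\langle\psi,Q'_\Phi\psi\rangle_s\le-c\|\psi\|_{s+1}^2+A|\psi|_s^2$, and the first term absorbs the errors. We take $\delta$ so small that $\Phi+\psi\ge\frac12\Phi$ in both situations, and $a\ge a_0>0$ in (i).

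\paragraph{A comparison principle.}
After rescaling $x$ by $\sqrt\lambda$ and dropping hats, the equation becomes
\begin{equation}\label{scaled}
\Delta\Psi+\lambda Q(\Psi)=0,
\end{equation}
with fixed boundary data. In case (C) we put $\lambda=1$.

Suppose we are given, on an open set $D\subset\R^4$, a smooth family $\Psi_0$ of closed forms, a smooth function $w>0$ and a smooth map $\gamma:D\to\cS$. Assume that at each point $\Phi=\Psi_0/w$ satisfies (i) or (ii), with a locally bounded choice $a(x)$. Assume also that the error $E=\Delta\Psi_0+\lambda Q(\Psi_0)$ is exact.

Norms at $x$ are now taken with $\gamma(x)$. Put $\beta=|\partial_x\gamma|+|\Delta\gamma|^{1/2}$. For a family $\psi(x)$ with $\nu=|\psi|_s>0$,
\begin{align}
\partial_x\nu&=\langle\psi/\nu,\partial_x\psi\rangle_s+O(\beta\nu),\nonumber\\
\tfrac12\Delta\nu^2&=\langle\psi,\Delta\psi\rangle_s+|\partial_x\psi|_s^2+O\big(\beta\nu|\partial_x\psi|_s+\beta^2\nu^2\big).\label{boch}
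\end{align}
The second identity also holds where $\nu=0$. The part of $\partial_x\psi$ parallel to $\psi$ has norm $|\partial_x\nu|+O(\beta\nu)$. The square of the orthogonal part absorbs its own cross term. Hence, with $C_0$ depending only on $\cS$,
\begin{equation}\label{kato}
\Delta\nu\ge\langle\psi/\nu,\Delta\psi\rangle_s-C_0\big(\beta^2\nu+\beta|\partial_x\nu|\big).
\end{equation}
For positive functions $\rho$ define
\[
\cL\rho=-\Delta\rho+\lambda aw\rho-C_0\big(\beta^2\rho+\beta|\partial_x\rho|\big).
\]

\medskip\noindent{\bf Lemma.} {\it If a smooth $\rho$ satisfies $0<\rho\le\delta w$ and $\cL\rho>|E|_8$ on $D$, then (\ref{scaled}) has a smooth positive solution $\Psi=\Psi_0+\psi$ with $\psi$ exact and $|\psi|_8\le\rho$.}

\medskip
To prove this, let $V_N$ be spanned by the first $N$ exact real $(2,2)$-eigenforms of one fixed Ricci-flat metric. Let $D_N\Subset D$ be smooth domains exhausting $D$. Let $\Pi_x$ be the projection onto $V_N$ which is orthogonal for $\langle\,,\rangle_8$ at $x$, and put
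\[
G(x,\psi)=-\Pi_x\big[E+\lambda Q(\Psi_0+\psi)-\lambda Q(\Psi_0)\big].
\]
Let $\pi$ be the radial retraction of $V_N$ onto the ball $|\psi|_8\le\rho(x)$. Choose a constant $T\ge0$ with $T\ge\lambda aw$ on $D_N$. The finite system
\[
(\Delta-T)\psi=G(x,\pi\psi)-T\pi\psi,\qquad \psi|_{\partial D_N}=0,
\]
has a bounded Lipschitz right-hand side. It has a $C^2$ solution by Schauder's fixed point theorem.

Suppose that $\nu/\rho$, with $\nu=|\psi|_8$, has maximum $\theta>1$. At that point $\pi\psi=\psi/\theta$, $\partial_x\nu=\theta\partial_x\rho$ and $\Delta\nu\le\theta\Delta\rho$. By (\ref{diss}) and the homogeneity of $Q$,
\[
\langle\psi/\nu,\Delta\psi\rangle_8\ge\lambda aw\rho-|E|_8+T(\theta-1)\rho\ge\theta\lambda aw\rho-|E|_8 .
\]
Then (\ref{kato}) gives $\theta\cL\rho\le|E|_8$, a contradiction. We therefore have $\psi_N$ with $\Delta\psi_N=G(x,\psi_N)$ and $|\psi_N|_8\le\rho$.

On compact subsets of $D$, (\ref{boch}) and (\ref{diss}) give $\Delta|\psi_N|_8^2\ge|\partial_x\psi_N|_8^2-C$, uniformly in $N$. Integrating against a cutoff bounds $\partial_x\psi_N$ in $L^2_{loc}(D;H^8(X))$. By Rellich's theorem a subsequence converges in $L^2_{loc}(D;H^7(X))$ to an exact $\psi$ with $|\psi|_8\le\rho$. The quadratic terms converge in $L^2_{loc}(D;H^5(X))$.

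So the distribution $\Delta\Psi+\lambda Q(\Psi)$ is orthogonal, for $\langle\,,\rangle_8$, to all test functions with values in any $V_N$. Its values are exact forms of class $H^6$. By the spectral theorem for $\Box_\gamma$, the product identifies these, smoothly in $x$, with the dual of the exact forms of class $H^{10}$. The union of the $V_N$ is dense in the latter space, so the distribution vanishes.

Both $\Psi$ and $\Delta\Psi$ are locally bounded in $H^6(X)$. The Newtonian potential estimate makes $\Psi$ a $C^{1,\alpha}$ function of $x$ with values in $H^6(X)\subset C^{2,\alpha}(X)$. It is closed and positive, so it solves the elliptic system given by (\ref{local}). Schauder estimates then show that it is smooth. This proves the Lemma.

The last step is uniform at the ends of $\R^4\setminus\{x_i\}$. The equation is invariant under $\Psi(x)\mapsto s^2\Psi(sx)$ about any origin. Applying that step on rescaled annuli bounds all derivatives of $r_i^2\Psi$ with respect to $\ln r_i$ and along $S^3\times X$. Near infinity we use unit balls.

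\paragraph{The three barriers.}
Below, $K$ is a large constant independent of $\lambda$.

\smallskip
{\it Case (A).} Take $w=1+\sum_ir_i^{-2}$, $\gamma=H/w$ and $\Psi_0=P(H)=wP(\gamma)$. The map $\gamma$ extends smoothly over the centres and takes values in a compact subset of $\cC$. Its gradient is $O(r_i)$ near $x_i$ and $O(|x|^{-3})$ at infinity, and $\beta$ is bounded. Situation (i) holds everywhere.

The error is exact because $[\Psi_0]=H$ is harmonic. Homogeneity gives $P''(\gamma)(\gamma,\cdot)=0$, and so
\begin{equation}\label{err}
E=\Delta P(H)=w\sum_{l=1}^4P''(\gamma)(\partial_l\gamma,\partial_l\gamma),\qquad
|E|_8\le\frac{C}{(1+|x|^2)^3}.
\end{equation}
Choose
\[
\rho=\frac{K}{\lambda\,w\,(1+|x|^2)^3}.
\]
Since $|\partial_x\rho|+|\Delta\rho|\le Cw\rho$, we have $\cL\rho\ge(\lambda a_0-C)w\rho$. The Lemma applies for large $\lambda$, and gives the stated error bound.

\smallskip
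In the other two cases we superpose Ricci-flat forms. Write $q_i=c_i\gamma_i$ with $c_i>0$, and put $w_i=c_i/r_i^2$, $w_0=1$, $\gamma_0=h$ and $P_i=P(\gamma_i)$. Since $Q$ is quadratic and $Q(P_i)=0$,
\begin{equation}\label{sup}
w=\sum_{i=0}^nw_i,\qquad\Psi_0=\sum_{i=0}^nw_iP_i,\qquad
E=-\lambda\sum_{0\le i<j\le n}w_iw_j\,Q(P_i-P_j).
\end{equation}

{\it Case (B).} Take $c_i=1$, so that $|E|_8\le C\lambda\sum_ir_i^{-2}$. Choose smooth paths $p_i(s)$ in $\cC$, equal to $h$ for $s\le0$ and to $q_i$ for $s\ge1$, and let $\cS$ contain them. Put $\gamma=p_i(\varepsilon\ln(\varepsilon/r_i))$ where $r_i<\varepsilon$, and $\gamma=h$ elsewhere. Then $\beta\le C\sqrt\varepsilon/r_i$ in these balls and $\beta=0$ outside them.

The function $\rho_0=\sum_ir_i^{-1}$ satisfies $-\Delta\rho_0=\sum_ir_i^{-3}$. Fix $\varepsilon$ so small that the $\beta$ terms in $\cL\rho_0$ have size at most $\frac14\sum_ir_i^{-3}$. Outside a compact set $D'\subset D$, independent of $\lambda$, we have $\beta=0$ and situation (i). On $D'$ we use (ii). For small $\lambda$ we have $\lambda(A+a_0)w\rho_0\le\frac14\sum_ir_i^{-3}$ on $D'$. Hence, on all of $D$,
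\[
\cL\rho_0\ge\sum_i\Big(\frac1{2r_i^3}+\frac{\lambda a_0}{r_i}\Big)\ge\sqrt{2\lambda a_0}\,\sum_i\frac1{r_i^2}.
\]
Since $\rho_0\le nw/2$, the Lemma applies to $\rho=K\sqrt\lambda\,\rho_0$ for small $\lambda$.

\smallskip
{\it Case (C).} Suppose $|\gamma_i-h|\le\varepsilon$ for all $i$, and take $\gamma=h$. For small $\varepsilon$, situation (i) holds everywhere, $\beta=0$, and $|E|_8\le C\varepsilon^2\sum_{i<j}w_iw_j$. Choose
\[
\rho=\frac{K\varepsilon^2}{w}\sum_{i<j}w_iw_j=\frac{K\varepsilon^2}2\Big(w-\sum_i\frac{w_i^2}{w}\Big).
\]
This is a concave function of the harmonic functions $w_i$, so $\Delta\rho\le0$ and $\cL\rho\ge a_0w\rho$. The Lemma applies if $a_0K>C$ and $K\varepsilon^2\le\delta$. None of these constants depends on $n$, $x_i$ or $c_i$.

\smallskip
In all three cases $\rho/w\to0$ at the centres and at infinity, which gives (\ref{bc}). We may also assume $\rho\le\delta w/2$.

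\paragraph{Local uniqueness.}
Let $\tilde\Psi$ be another smooth solution satisfying (\ref{bc}) and $|\tilde\Psi-\Psi_0|_8\le\delta w$. Then $\xi=\tilde\Psi-\Psi$ is exact, is $o(w)$ at the ends, and obeys
\[
\Delta\xi+\lambda Q'_{(\Psi+\tilde\Psi)/2}\,\xi=0 .
\]
There is a function $\tilde\rho\ge w$ with $\cL\tilde\rho>0$. In (A) and (C) take $\tilde\rho=w$. In (B) add a large multiple of $\rho_0$ to $w$. If $\xi\ne0$, then $|\xi|_0/\tilde\rho$ has a positive interior maximum. There (\ref{diss}) and (\ref{kato}) give $\cL\tilde\rho\le0$, a contradiction.

\paragraph{Behaviour at the ends.}
We return to the unscaled equation (\ref{master}). Near infinity $H\in\cC$, and $\Delta P(H)=O(|x|^{-6})$ as in (\ref{err}). Let $\nu=|\Psi-P(H)|_0$, using the fixed product of $h$. By (i), $\Delta\nu\ge a\nu-C|x|^{-6}$ with $a>0$ wherever $\nu>0$. Since $\nu\to0$, comparison with $K|x|^{-6}$ gives $\nu=O(|x|^{-6})$. Interior elliptic estimates give the same bound for all derivatives. Hence $e^{2U}=1+Z_\infty/(3|x|^2)+O(|x|^{-3})$, and the mass is the five-dimensional one in (\ref{MS}).

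Near a centre we drop the index $i$ and put $R=r^2$ and $u=R\Psi$. Order symbols will now also apply after any number of derivatives $R\partial_R$ and derivatives along $S^3\times X$. Let $\Psi'$ be closed and of class $H$, with $R\Psi'=P(q)+O(R)$. Suppose that
\[
\Delta\Psi'+Q(\Psi')=O(r^{p-2}),\qquad p>0,\quad p(p+2)<m(q).
\]
Let $\nu=|\Psi-\Psi'|_0$, using the product of $q$. For small $r$, (i) gives $\Delta\nu\ge a\nu/r^2-Cr^{p-2}$ with $a>p(p+2)$. Since $\nu=o(r^{-2})$, we can compare with $Kr^p+\varepsilon r^{-2}$ and let $\varepsilon\to0$. Elliptic estimates on annuli then give
\begin{equation}\label{decay}
\Psi-\Psi'=O(r^p).
\end{equation}

By (\ref{err}) we may always take $\Psi'=P(H)$ with $p$ small. Writing $W=Re^{2U}$, we obtain for some $\varepsilon\in(0,\frac12)$
\begin{equation}\label{exp}
u=P(q)+Ru_1+O(R^{1+\varepsilon}),\qquad W=W_0+W_1R+O(R^{1+\varepsilon}).
\end{equation}
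The form $u_1$ is independent of the angles. The coefficients $W_0=Z/3$ and $W_1$ are constants, because $U$ is constant on Ricci-flat fibres.

For one centre we can go further. On radial families, (\ref{master}) reads $4R^2u''+Q(u)=0$. Try $u=\sum_{j=0}^{k+1}u_jR^j$, with $u_0=P(q)$ and $u_1=P'(q)h$. The equation holds at orders $R^0$ and $R^1$. At order $R^j$, $j\ge2$, it reads
\[
\big(M_q-4j(j-1)\big)u_j=\tfrac12\sum_{0<l<j}Q'_{u_l}u_{j-l}.
\]
Under (\ref{gap}) this has a unique exact solution for each $j\le k+1$. The error in (\ref{master}) is then $O(r^{2k})$. Taking $p$ slightly larger than $2k$ in (\ref{decay}) gives
\begin{equation}\label{taylor}
u=\sum_{j=0}^{k+1}u_jR^j+O(R^{k+1+\varepsilon}).
\end{equation}

\paragraph{The horizon.}
Since $b^2<W_0^3$, there are constants $c$ and $N=(\frac14+c^2)^{1/2}$ with $c/N=-bW_0^{-3/2}$. Shift the Hopf angle by $c\ln R$, so that $\sigma$ is replaced by $\sigma+c\,dR/R$. Let $\omega'$ be the part of $\omega$ due to the other centres. Put $t=v+\tau$, where
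\[
\partial_R\tau=-(NW^{3/2}+bc)R^{-2}-\omega'_R .
\]
By (\ref{exp}) the terms of order $R^{-2}$ and $R^{-1}$ have constant coefficients. We integrate these explicitly, and integrate the rest from $R=0$. Then
\[
dt+\omega=dv+\alpha+\frac{b\sigma}R-\frac{NW^{3/2}}{R^2}dR ,
\]
where $\alpha=O(R^\varepsilon)$ is a one-form along $S^3\times X$. With $\zeta=R(dv+\alpha)+b\sigma$, the fields become
\begin{align}
ds^2&=-\frac{\zeta^2}{W^2}+\frac{2N}{\sqrt W}(dv+\alpha)\,dR
+2\,\frac{NbW^{-1/2}+cW}{R}\,\sigma\,dR+Wd\Omega_3^2+g_J,\nonumber\\
F&=-d\big(W^{-1}\zeta\wedge J\big)-\frac NR\,dR\wedge d\big(\sqrt W J\big).\label{hor}
\end{align}
Both apparent poles cancel. The first cancels by the choice of $c$. The second cancels because $\sqrt WJ$ is a fixed K\"ahler form at $R=0$.

By (\ref{exp}) the fields are continuous at $R=0$, and the metric is nondegenerate there. This surface is a Killing horizon of $\partial_v$. Its cross-section has metric $W_0d\Omega_3^2-b^2W_0^{-2}\sigma^2+g_J$ and area $2\pi^2(W_0^3-b^2)^{1/2}$. This proves (\ref{MS}). Under (\ref{taylor}), the fields (\ref{hor}) are $C^k$ up to $R=0$.

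To continue the one-centre solution inside, apply the Lemma on a small punctured ball with
\[
\Psi_0=r^{-2}\sum_{j=0}^{k+1}u_j(-r^2)^j,\qquad w=r^{-2},\qquad\gamma=q,\qquad\rho=r^p,
\]
and $p$ as in (\ref{taylor}). Here $\cL\rho=(a-p(p+2))r^{p-2}$ dominates the error $O(r^{2k})$. In the resulting solution (\ref{ansatz}), put $R=-r^2$ and reverse $t$. This preserves the orientation and gives (\ref{hor}) for $R<0$, with the same Taylor polynomial (\ref{taylor}). The two sides therefore join in class $C^k$. For $k\ge2$ the field equations hold at $R=0$ by continuity. This completes the proof of the Theorem.

Outside the horizons, $t$ is a time function provided $|\omega|<e^{3U}$ in the flat norm. Since $e^{2U}$ is bounded below by a positive multiple of $w$, this holds for the static solutions and for all sufficiently small $b_i$.

\paragraph{The massive modes are present.}
Suppose that $X$ has holonomy $SU(3)$, that there is one centre, and that $q$ is not proportional to $h$. Then $J(x)$ cannot be K\"ahler for every $x$. If it were, $d_X\Psi=0$ would make $U$ constant on each fibre and $\Psi^\#$ closed. Then $\Delta\Psi=0$, and $\Psi=P(h)+sP(q)$ with $s=r^{-2}$.

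As $\det\Psi$ is constant on $X$ for all $s$, the eigenvalues $\ell_a$ of $P(q)$ relative to $P(h)$ are constant. They are not all equal, so one of them, say $\ell_1$, is simple. Write $J_\infty=J^{(1)}+J^{(2)}+J^{(3)}$ in an eigenframe. The polynomial
\[
\Psi^\#=\sum_a J^{(a)}\prod_{b\ne a}(1+s\ell_b)
\]
is closed for all $s$. Setting $s=-1/\ell_1$ shows that $J^{(1)}$ is closed, so $J_\infty-2J^{(1)}$ is an almost K\"ahler form for the Ricci-flat metric. A compact almost K\"ahler Einstein manifold of nonnegative scalar curvature is K\"ahler \cite{sek}. Hence $J^{(1)}$ is parallel, which contradicts the holonomy.

\section{Example: A Flow That Leaves the K\"ahler Cone}
Case (B) contains black holes for which (\ref{five}) has no interpretation on $X$. This happens when $\cC$ is not convex, which is known to be possible for general projective varieties \cite{lx}. We give a Calabi-Yau example.

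Let $\Sigma$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at a point, with rulings $\mathsf F_1,\mathsf F_2$ and exceptional curve $\mathsf E$. Its anticanonical class is $\mathsf K=2\mathsf F_1+2\mathsf F_2-\mathsf E$, with $\mathsf K^2=7$. Let $X$ be a generic anticanonical hypersurface in $\Sigma\times\mathbb P^2$, and let $\mathsf L$ be the hyperplane class. By the Lefschetz hyperplane theorem, every class in $H^2(X,\R)$ has the form $\mathsf B+c\mathsf L$ with $\mathsf B\in H^2(\Sigma,\R)$. The prepotential is
\[
{\cal V}=\tfrac32c\,\mathsf B^2+\tfrac12c^2\,\mathsf B\cdot\mathsf K .
\]
Its gradient $H=(\mathsf Y,y)$ is given by
\[
\mathsf Y=3c\,\mathsf B+\tfrac12c^2\mathsf K,\qquad
y=\tfrac32\mathsf B^2+c\,\mathsf B\cdot\mathsf K
=\frac{\mathsf Y^2}{6c^2}+\frac{\mathsf Y\cdot\mathsf K}6-\frac{7c^2}8 .
\]

A K\"ahler class has $c>0$, since the generic fibre of $X\to\Sigma$ is a plane cubic. Over $\mathsf E$ these cubics form a pencil, whose nine base points give nine copies of $\mathsf E$ in $X$. So a K\"ahler class also has $\mathsf B\cdot\mathsf E>0$, which means $c^2<2\,\mathsf Y\cdot\mathsf E$. Every point of $\cC$ with $\mathsf Y^2>0$ therefore satisfies
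\begin{equation}\label{wall}
y>\frac{\mathsf Y^2}{12\,\mathsf Y\cdot\mathsf E}+\frac{\mathsf Y\cdot\mathsf K}6-\frac74\,\mathsf Y\cdot\mathsf E .
\end{equation}

Consider the K\"ahler classes $[\eta_j]=\mathsf F_j+\varepsilon\mathsf K+\mathsf L$, $j=1,2$, with $\varepsilon>0$. As $\varepsilon\to0$, the average of $\frac12[\eta_1]^2$ and $\frac12[\eta_2]^2$ tends to
\[
\mathsf Y=\tfrac52(\mathsf F_1+\mathsf F_2)-\tfrac12\mathsf E,\qquad y=2 .
\]
Here $\mathsf Y^2=\frac{49}4$, $\mathsf Y\cdot\mathsf E=\frac12$ and $\mathsf Y\cdot\mathsf K=\frac{19}2$. The right-hand side of (\ref{wall}) is $\frac{11}4>2$, so the average lies outside $\cC$ for small $\varepsilon$.

Take $h$ proportional to $[\eta_1]^2$ and $q=\frac\lambda2[\eta_2]^2$. The asymptotic moduli and the attractor values are K\"ahler, but for every $\lambda$ the function $H=h+q/r^2$ lies outside $\cC$ in a spherical shell. The five-dimensional flow must leave the K\"ahler cone before reaching that shell. For small $\lambda$, case (B) nevertheless gives an exact black hole with a smooth positive Hermitian metric on the same $X$ at every radius. Its mass and entropy are still given by (\ref{MS}).

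Small $\lambda$ means that the horizon is small compared with $X$. If $X$ is large enough in Planck units, the horizon is still much larger than the Planck length.

\section{Conclusions}
We have shown that the electric BPS black holes of five-dimensional supergravity, with moduli running inside the K\"ahler cone, approximate exact solutions of eleven-dimensional supergravity on any compact Calabi-Yau threefold. The harmonic functions $H_I$ survive exactly as the periods of a closed four-form. The attractor values, the mass and the entropy are unchanged, although the internal metric in general ceases to be K\"ahler between the horizon and infinity. The example shows that an exit from the K\"ahler cone predicted by the five-dimensional flow need not produce a transition in the exact solution.

The result has limits. It does not cover intermediate charges when the attractor values are far from the asymptotic moduli, nor large charges when the flow leaves the K\"ahler cone. The thresholds depend on the Ricci-flat metrics and have not been computed. Uniqueness is local, and (\ref{gap}) has only been shown to be sufficient. Magnetic dipole charges and higher-derivative terms are not included.

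It would be interesting to follow the solution of section four as $\lambda$ increases. The five-dimensional analysis of flops \cite{flop} suggests that the nine curves shrink at a critical charge, but we have not proved this.

\end{document}
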